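# Approximation Schemes for Influence and Location Problems with Random Delays

Claude

*Autonomous unpublished manuscript*

**Abstract**

Many covering problems on networks are stochastic. One chooses a few vertices, a signal spreads from them across links with independent random delays, and the choice is judged by how soon the other vertices are reached. INFLUENCE MAXIMIZATION and FACILITY LOCATION with random travel times are two well known examples. For influence maximization with random delays, the best guarantee we know of, even on planar digraphs, is the factor $1-1/e$ of the greedy algorithm.

We give randomized approximation schemes on every class of graphs that excludes a fixed minor. The delays may have arbitrary distributions of increasing failure rate, such as constant, exponential or Rayleigh delays. We obtain a PTAS for continuous-time influence maximization on digraphs when utility decays polynomially with time, and a PTAS for uniform facility location. For a hard deadline, and for the discrete independent cascade model, we obtain the factor $1-\varepsilon$ after relaxing the deadline or the arc probabilities by a factor $1+\varepsilon$. All these results come from one *partition theorem*: once a few well chosen vertices are fixed, any solution splits into groups of constant size that hardly interact.

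## 1 Introduction

Choosing a few vertices that reach as much of a network as possible is a basic task in algorithms and operations research. Its best known stochastic form is INFLUENCE MAXIMIZATION, formulated by Kempe, Kleinberg and Tardos [17]. In their independent cascade model each arc of a digraph is open independently with a given probability. The goal is to select $k$ seeds that maximize the expected number of reachable vertices.

In this paper we also study the models in which spreading takes time. Here every arc has an independent random delay, and a vertex is reached at its shortest path distance from the seeds. Gomez-Rodriguez and Schölkopf [13] and Du et al. [11] count the vertices reached before a deadline. Cohen, Delling, Pajor and Werneck [6] let the utility of a vertex be any decreasing function of its arrival time. Minimizing the expected total arrival time gives the $k$-MEDIAN and FACILITY LOCATION problems on stochastic networks, whose study goes back to Mirchandani and Odoni [21]; see also [28]. Applications include locating emergency services and placing sensors to detect an outbreak [20]. The road and water networks in these applications are close to planar.

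The maximization objectives are monotone and submodular, so the greedy algorithm achieves the ratio $1-1/e$ [23]. This is optimal on general digraphs unless P = NP [12]. Few better guarantees are known for special networks. For the independent cascade model, Bharathi, Kempe and Salek [2] gave an FPTAS on bidirected trees and remarked that it extends to bounded treewidth; see also [25]. On undirected graphs the greedy algorithm beats $1-1/e$ by a small constant [18], and the problem is APX-hard [27].

Much more is known without randomness. Local search is a PTAS for maximum coverage problems with planar exchange graphs, by Chaplick, De, Ravsky and Spoerhase [5]. It is also a PTAS for uniform facility location and $k$-median on graphs excluding a minor, by Cohen-Addad, Klein and Mathieu [8]; see [9] for non-uniform costs on planar graphs. It is natural to ask whether such schemes survive random delays. We are not aware of an earlier one, even for planar graphs with exponential delays.

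The known analyses do not carry over. They build a planar *exchange graph* between two solutions and cut it with a separator theorem [4, 22]. With random delays there is one exchange graph for every outcome, and a union of planar graphs can be an expander. Passing to expected distances does not help, because the expected distance to a set can be far smaller than the expected distance to each of its members.

**Our Approach and Results.** Consider the independent cascade model on a planar digraph. We first spend $\varepsilon k$ seeds greedily, obtaining a set $Z$. After that, no vertex has marginal value more than a constant times $\mathrm{OPT}/k$. We choose the other seeds by local search.

For the analysis we draw paths from seeds to the vertices that $Z$ misses, each path from its own independent outcome. If few pairs of these paths intersect, a separator theorem cuts them into small groups, and the groups give the exchanges we need. But a vertex of small expected value may still start a huge cascade with small probability, and then many paths intersect. We control this by raising all rates slightly. A second moment argument shows that such cascades, or the intersections themselves, would give some vertex a large marginal value at the higher rates. The greedy step rules this out.

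For delays of increasing failure rate, raising the rates by a factor $1+\varepsilon$ gains no more than speeding up time by that factor. Thus the change is absorbed in the approximation ratio whenever the objective depends smoothly on time. For every fixed $H$ and $\varepsilon>0$, we obtain the following randomized polynomial time algorithms on $H$-minor-free inputs.

- For the independent cascade model on digraphs, we find $k$ seeds whose influence is at least $1-\varepsilon$ times the optimum for arc probabilities scaled by $1-\varepsilon$ (Section 3).
- For continuous-time influence on digraphs, we give a PTAS when utility decays polynomially. For a deadline $T$, our seeds achieve by time $(1+\varepsilon)T$ at least $1-\varepsilon$ times the optimum for time $T$ (Section 4).
- For undirected graphs with random lengths, we give a PTAS for uniform facility location, and a $(1+\varepsilon)$-approximation for $k$-median with $(1+\varepsilon)k$ centers (Section 5).

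The running times are $n^{2^{\mathrm{poly}(1/\varepsilon)}}$, so the schemes are of theoretical interest only. Every vertex is allowed as a seed or facility, and our proofs use this. We do not know how to remove the relaxations for the discrete model, for deadlines, or for $k$-median.

Finally, some restriction on the graph is necessary. MAXIMUM COVERAGE is the special case in which all probabilities are one, or all delays are zero, and our relaxations do not change such instances.

## 2 Preliminaries

A digraph is *$H$-minor-free* if its underlying undirected graph is. For a set function $\sigma$ we write $\sigma(X\mid Z)=\sigma(X\cup Z)-\sigma(Z)$. Our algorithms use exact real arithmetic. They succeed with high probability, meaning that the error probability can be made $2^{-r}$ at a cost polynomial in $r$.

Given independent delays $\xi_e\in[0,\infty]$, let $d(S,v)$ be the length of a shortest path from the set $S$ to $v$.

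**Definition 1 (Increasing failure rate)** *The cumulative hazard of a delay $\xi$ is $\Lambda(t)=-\ln\Pr[\xi\ge t]\in[0,\infty]$. The delay is* IFR *if $\Lambda$ is convex on $[0,\infty)$.*

Constant delays and delays with a log-concave density are IFR. The latter include exponential and uniform delays, and gamma and Weibull delays of shape at least one. We assume that the quantile function of each delay can be evaluated. We can then sample from the distribution with cumulative hazard $\beta\Lambda$, for any $\beta\ge1$.

The following structure covers both the discrete and the continuous models.

**Definition 2 (Cascade network)** *A* cascade network *consists of a finite digraph $D=(U,E)$, rates $\mu_e\in[0,\infty]$ on the arcs, weights $w:U\to\mathbb R_{\ge0}$, and a partition of $U$ into directed paths whose arcs have rate $\infty$. These paths are the* timelines*, and their first vertices are the* sources*. The* base graph *is the undirected graph obtained by contracting every timeline.*

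A *configuration of level* $\beta>0$ is a random set $\omega$ of *open* arcs that contains each $e$ independently with probability $p_e=1-e^{-\beta\mu_e}$. The union of independent configurations of levels $\beta$ and $\beta'$ has level $\beta+\beta'$. Let $A_\omega(S)$ be the set of vertices reachable from $S$ along open arcs. Let $A^F_\omega(S)$ be the set reachable in this way from $S\setminus F$ in $D-F$. The *influence* of $S$ is $\sigma_\beta(S)=\mathbb E\,w(A_\omega(S))$. It is monotone and submodular in $S$, and non-decreasing in $\beta$.

The event $A_\omega(Z)=F$ depends only on arcs with their tail in $F$. Hence, if $F$ is the set reached from $Z$ in a level-$\beta$ configuration and $\omega$ is an independent level-$\beta$ configuration, then
$$\sigma_\beta(S\mid Z)=\mathbb E_F\,\mathbb E_\omega\, w(A^F_\omega(S)).\tag{1}$$

A *demand* is a pair $a=(v,\omega)$. Its *mass* at level $\beta$ is $w(v)$ times the probability of $\omega$, and we ignore demands of mass zero. Let $K(a)$ be the set of vertices that reach $v$ in $\omega$, the reverse reachable set of Borgs et al. [3]. Then $\sigma_\beta(S)$ is the total mass of the demands with $K(a)\cap S\neq\emptyset$.

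We use two standard facts [14]. By Harris' inequality, two increasing (or two decreasing) functions of independent variables are non-negatively correlated. By Russo's formula, with $\partial_ef(\omega)=f(\omega\cup\{e\})-f(\omega\setminus\{e\})$, every increasing $f$ satisfies
$$\beta\frac{d}{d\beta}\mathbb E_\beta f=\sum_{e:\,\mu_e<\infty}\beta\mu_e(1-p_e)\,\mathbb E_\beta\partial_ef\ \ge\ \sum_e p_e(1-p_e)\,\mathbb E_\beta\partial_ef.\tag{2}$$

Minor-freeness enters only through the next theorem. It was stated by Lee [19], whose proof had a gap, and proved by Davies, Rzążewski, Spalding-Jamieson and Walczak [10].

**Theorem 1 ([10])** *For every graph $H$ there is a constant $c\ge1$ with the following property. Take the intersection graph of a finite family of connected vertex sets, repetitions allowed, in an $H$-minor-free graph. If it has $m$ edges, then one can delete at most $c\sqrt m$ of its vertices so that every remaining component contains at most $2/3$ of all its vertices.*

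**Lemma 1** *Let $\mathcal C$ be a finite family of non-empty connected sets with positive masses in an $H$-minor-free graph. Suppose each member intersects members of total mass at most $\Delta$, itself included. For every $\rho\in(0,1)$, one can delete at most a $\rho$ fraction of the mass so that every component of the intersection graph has mass $O_H(\Delta/\rho^2)$.*

**Proof:** Choose $N$ so that every mass is at least $1/N$, and replace a member of mass $m$ by $\lceil Nm\rceil\le2Nm$ copies. Any $x$ copies span at most $N\Delta x$ edges. Put $y=(24c/\rho)^2N\Delta$, and apply Theorem 1 repeatedly to components with more than $y$ copies.

A component of size $x$ pays for its separator by charging $c\sqrt{N\Delta/x}$ to each of its copies. Sizes decrease by a factor $2/3$ at each step. So each copy is charged at most $6c\sqrt{N\Delta/y}=\rho/4$, and at most a $\rho/4$ fraction of the copies is removed.

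Now delete the members that lost more than half of their copies. They carry at most a $\rho$ fraction of the mass. The surviving copies of a remaining component are connected, so that component has mass at most $2y/N$. □

## 3 An Approximation Scheme for the Cascade Cover Problem

### 3.1 A Procedure in Five Steps

We describe our method for the following problem.

> CASCADE COVER: Given a cascade network with a set $V$ of $n$ sources and an integer $1\le k\le n$, find $S\subseteq V$ of size at most $k$ maximizing $\sigma_1(S)$. The maximum is denoted by $\mathrm{OPT}$.

If every timeline is a single vertex and $\mu_e=-\ln(1-p_e)$, this is weighted influence maximization in the independent cascade model. Longer timelines will represent time in Section 4. The first two steps prepare the instance.

**(T1)** Select a set $Z$ of at most $\varepsilon k$ sources greedily, so that all marginal values are small at several levels between $1$ and $1+\varepsilon$.

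**(T2)** Guess two consecutive levels at which the influence of $Z$ is almost the same.

The next two steps belong to the analysis. We work at the lower of the two levels and test each demand against an *independent* cascade from $Z$ at the higher level.

**(T3)** Discard the demands whose reverse reachable set is almost always hit by this cascade. They have small mass by (T2).

**(T4)** Show that the paths serving the other demands rarely intersect, and apply Lemma 1.

This splits the union of any two solutions into small groups that rarely serve the same demand. Such groups justify the last step.

**(T5)** Keep $Z$ fixed and choose the other seeds by local search.

### 3.2 A Partition Theorem for Networks with an $H$-minor-free Base Graph

Throughout this subsection we fix a cascade network, a number $\delta\in(0,1/2]$, a set $Z\subseteq U$ and a number $\lambda>0$ such that
$$\sigma_{1+2\delta}(y\mid Z)\le\lambda\qquad\text{for all }y\in U.\tag{3}$$
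Masses refer to level $1$. Let $F$ be the set reached from $Z$ in a configuration of level $1+2\delta$ that is independent of everything else. Put $\eta=2^{-1/\delta}$.

A demand $a$ is *tame* if $\Pr_F[F\cap K(a)=\emptyset]\ge\eta$. It is *wild* if $K(a)\cap Z=\emptyset$ and it is not tame. We bound the wild demands by the sprinkling method of percolation theory [1, 15].

**Lemma 2** *The wild demands have mass at most $2(\sigma_{1+2\delta}(Z)-\sigma_1(Z))$.*

**Proof:** Let $\omega$ and $\zeta$ be independent configurations of levels $1$ and $2\delta$. Fix $v$ and condition on $K(v,\omega)=K$, where $K$ makes the demand wild. This event depends only on the states in $\omega$ of the arcs with their head in $K$.

Let $F_0$ be the set reached from $Z$ in $D-K$ using $\omega\cup\zeta$, and let $r$ be the total rate of the arcs from $F_0$ to $K$. The conditioning does not affect the law of $F_0$. A cascade from $Z$ avoids $K$ exactly when all those arcs are closed, so
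$$\mathbb E\,e^{-(1+2\delta)r}=\Pr[F\cap K=\emptyset]<\eta .$$

If one of those arcs is open in $\zeta$, then $Z$ reaches $v$ in $\omega\cup\zeta$. Put $\theta=2\delta/(1+2\delta)\in[\delta,1)$. By Jensen's inequality, the conditional probability that none is open in $\zeta$ is
$$\mathbb E\,e^{-2\delta r}\le\left(\mathbb E\,e^{-(1+2\delta)r}\right)^{\theta}\le\eta^\delta=1/2 .$$
So $Z$ misses $v$ in $\omega$, and reaches it in $\omega\cup\zeta$ with conditional probability at least $1/2$. Summing over $K$ and $v$, with weights, proves the lemma. □

For a vertex $s$, define the increasing functions
$$N_s^F(\omega)=w(A^F_\omega(s)),\qquad f_s(\omega)=\mathbb E_F\,N_s^F(\omega).$$
By (1) and (3), $\mathbb E_\beta f_s\le\lambda$ for all $\beta\le1+2\delta$. We now bound the second moment, using an exploration argument in the style of O'Donnell, Saks, Schramm and Servedio [24].

**Lemma 3** *For every vertex $s$, we have $\mathbb E_{1+\delta}f_s^2\le3\lambda^2/\delta$.*

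**Proof:** Write $f=f_s$. Fix a level $\beta\le1+2\delta$ and a value of $F$, and put $m^F(y)=\mathbb E_\beta N_y^F$. We first show that
$$\mathrm{Cov}_\beta(N_s^F,f)\le\sum_{e=(x,y)}m^F(y)\,p_e(1-p_e)\,\mathbb E_\beta\partial_ef.\tag{4}$$
This is trivial if $s\in F$. Otherwise explore from $s$ in $D-F$. At each step, reveal one new arc whose tail lies in the set $R$ reached so far through revealed open arcs. When no such arc is left, $N_s^F$ is determined.

The covariance is the expected sum of the products of the increments of the two Doob martingales. Given the history $\mathcal H$, a step revealing $e=(x,y)$ contributes
$$p_e(1-p_e)\;\mathbb E[\partial_eN_s^F\mid\mathcal H]\;\mathbb E[\partial_ef\mid\mathcal H].$$
A vertex that is reached with $e$ but not without it is reached from $y$ by a path avoiding $F\cup R$. Such a path uses only unrevealed arcs. Therefore $\mathbb E[\partial_eN_s^F\mid\mathcal H]\le m^F(y)$. Each arc is revealed at most once, the choice of arc is determined by $\mathcal H$, and $\partial_ef\ge0$. Summing over the steps gives (4).

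Now average (4) over $F$. The function $f$ does not depend on $F$, and $\mathbb E_Fm^F(y)=\mathbb E_\beta f_y\le\lambda$. With (2) we obtain
$$\mathrm{Var}_\beta f\le\lambda\,\beta\frac{d}{d\beta}\mathbb E_\beta f .$$
For $\beta\in[1+\delta,1+2\delta]$, the left side is at least $\mathbb E_{1+\delta}f^2-\lambda^2$. Divide by $\beta$ and integrate over this interval to get
$$\left(\mathbb E_{1+\delta}f^2-\lambda^2\right)\ln\frac{1+2\delta}{1+\delta}\le\lambda^2 .$$
The logarithm is at least $\delta/2$, and the lemma follows. □

Next we measure what happens if the whole cascade of $s$ is used as the seed set of a fresh cascade. With $\omega'$ an independent configuration of level $1$, let
$$\psi_s^F(\omega)=\mathbb E_{\omega'}\,w\big(A^F_{\omega'}(A^F_\omega(s))\big),\qquad\psi_s(\omega)=\mathbb E_F\,\psi_s^F(\omega).$$

**Lemma 4** *For every vertex $s$, we have $\mathbb E_1[f_s\psi_s]\le3\lambda^2/\delta^2$.*

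**Proof:** Let $\omega$ have level $1$, and let $\omega_1=\omega\cup\zeta$, where $\zeta$ is independent of level $\delta$. Fix $F$. Let $\mathcal H$ record the set $X=A^F_\omega(s)$ and the states in $\omega$ of all arcs with their tail in $X$. Then $\mathcal H$ determines $\psi_s^F(\omega)$. Given $\mathcal H$, the other arcs of $\omega$ and all arcs of $\zeta$ are independent and have their original laws.

We claim that $\mathbb E[N_s^F(\omega_1)\mid\mathcal H]\ge\delta\,\psi_s^F(\omega)$. Vertices of $X$ count fully in both $N_s^F(\omega_1)$ and $\psi_s^F(\omega)$. For $v\notin X\cup F$, let $Y$ be the set of vertices that reach $v$ in $D-F-X$ at level $1$. Let $r$ be the total rate of the arcs from $X$ to $Y$. Then $v$ is counted in $\psi_s^F$ with probability $\mathbb E[1-e^{-r}]$. Using $\zeta$ on the arcs leaving $X$, it is counted in $N_s^F(\omega_1)$ with probability at least $\mathbb E[1-e^{-\delta r}]\ge\delta\,\mathbb E[1-e^{-r}]$. This proves the claim.

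Given $\mathcal H$, both $f_s(\omega)$ and $N_s^F(\omega_1)$ are increasing in the remaining variables. Harris' inequality and the claim give
$$\delta\,\mathbb E\big[f_s(\omega)\psi_s^F(\omega)\big]\le\mathbb E\big[f_s(\omega)N_s^F(\omega_1)\big]\le\mathbb E\big[f_s(\omega_1)N_s^F(\omega_1)\big].$$
Averaging over $F$ turns the right side into $\mathbb E_{1+\delta}f_s^2$, and Lemma 3 applies. □

Fix $T\subseteq U$, and let $\mathcal A$ be the set of tame demands $a=(v,\omega)$ with $K(a)\cap T\ne\emptyset$. For such a demand, $C(a)=K(a)\cap A_\omega(T)$ is the union of the open walks from $T$ to $v$. Its image in the base graph is connected; we call it the *region* of $a$. Two demands *conflict* if their regions intersect. Let $\nu(a)$ denote the mass of $a$.

**Lemma 5** *The set $\mathcal A$ has mass at most $\lambda|T|/\eta$. The sum of $\nu(a)\nu(a')$ over all ordered conflicting pairs in $\mathcal A$, including $a=a'$, is at most $6\lambda^2|T|/(\eta^3\delta^2)$.*

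**Proof:** Fix $s\in T$ and $\omega$. Suppose $a=(v,\omega)$ is tame and $s\in K(a)$. Then $v\in A^F_\omega(s)$ whenever $F$ avoids $K(a)$. Hence
$$\text{the vertices } v \text{ with } (v,\omega) \text{ tame and } s\in K(v,\omega) \text{ have total weight at most } f_s(\omega)/\eta.\tag{5}$$
Taking expectations and summing over $s$ gives the first assertion.

If $a$ and $a'$ conflict, some timeline contains vertices $x\in C(a)$ and $x'\in C(a')$. If $x$ is not later than $x'$, then $x\in K(a')$, because the arcs of a timeline are always open. By symmetry, the sum is at most twice the sum over pairs with $C(a)\cap K(a')\neq\emptyset$.

For such a pair $a=(v,\omega)$, $a'=(v',\omega')$, there is an $s\in T\cap K(a)$ with
$$K(a)\cap A_\omega(s)\cap K(a')\ne\emptyset.\tag{6}$$
By Harris' inequality, $F$ avoids both $K(a)$ and $K(a')$ with probability at least $\eta^2$. Suppose it does, and let $x$ be a vertex as in (6). An open path from $s$ to $x$ in $\omega$ lies inside $K(a)$, and an open path from $x$ to $v'$ in $\omega'$ lies inside $K(a')$. So $v'\in A^F_{\omega'}(A^F_\omega(s))$.

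It follows that, for fixed $a$ and $s$, the tame demands $a'$ satisfying (6) have mass at most $\psi_s(\omega)/\eta^2$. Together with (5), this bounds the whole sum by $2\eta^{-3}\sum_{s\in T}\mathbb E_1[f_s\psi_s]$. Lemma 4 completes the proof. □

Given a partition of $T$, call a demand $a$ *shared* if $K(a)$ avoids $Z$ and meets at least two parts.

**Theorem 2** *For every $H$, $\delta\in(0,1/2]$ and $\gamma\in(0,1)$, there is an integer $b=O_H(2^{5/\delta}\gamma^{-4}\delta^{-2})$ with the following property. If the base graph is $H$-minor-free and (3) holds, then every $T\subseteq U$ has a partition into parts of size at most $b$ for which the shared demands have mass at most*
$$\gamma\lambda|T|+2\big(\sigma_{1+2\delta}(Z)-\sigma_1(Z)\big).$$

**Proof:** Lemma 2 accounts for the wild demands. We discard demands from $\mathcal A$ in three rounds, each losing mass at most $\gamma\lambda|T|/3$.

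First discard every demand that conflicts with demands of total mass more than $\Delta=18\lambda/(\gamma\eta^3\delta^2)$. The loss is bounded by Lemma 5 and Markov's inequality.

Next apply Lemma 1 to the regions of the remaining demands, with $\rho=\gamma\eta/3$. The loss is bounded by the first assertion of Lemma 5. Each component of the conflict graph now has mass at most $B=O_H(\Delta/\rho^2)$.

To each component assign the union of the sets $K(a)\cap T$ over its demands. These unions are disjoint, because two demands whose sets share a vertex of $T$ conflict. They are the parts, and all other vertices of $T$ form singleton parts.

Finally put $b=\lceil 3B/(\gamma\lambda)\rceil$. Split each part with more than $b$ vertices into singletons, and discard its component. There are at most $|T|/b$ such parts, so the loss is at most $B|T|/b\le\gamma\lambda|T|/3$.

No surviving demand is shared, and $b$ has the stated size. □

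Multiplying all rates by $\beta$ shows that the theorem also holds for any two levels $\beta$ and $(1+2\delta)\beta$.

### 3.3 An Algorithm for Cascade Cover

Let $0<\varepsilon\le1/10$, and let $W=w(U)$, which we may assume is positive. Put
$$J=\lceil1/\varepsilon\rceil,\quad\delta=\frac{\varepsilon}{4J},\quad\beta_j=(1+2\delta)^j,\quad\gamma=\frac{\varepsilon^2}{6J},\quad\tau=\frac{\varepsilon W}{10n}.$$
Note that $\beta_J\le1+\varepsilon$. Let $b$ be the integer from Theorem 2 for these values of $\delta$ and $\gamma$.

The algorithm sees the network only through *estimates* $g_0,\dots,g_J$. These are monotone submodular functions on the subsets of $V$, with $g_j(\emptyset)=0$ and $|g_j(S)-\sigma_{\beta_j}(S)|\le\tau$ for all $S$. Averages over $\mathrm{poly}(n,1/\varepsilon)$ sampled configurations are estimates with high probability, even with error $\tau/2$. This follows from Hoeffding's inequality and a union bound over the $2^n$ sets.

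**Theorem 3** *Suppose the base graph is $H$-minor-free. Given estimates, one can find a set $S$ of at most $k$ sources with $\sigma_{1+\varepsilon}(S)\ge\sigma_{\beta_J}(S)\ge(1-8\varepsilon)\mathrm{OPT}$. This takes $n^{O(b^2)}$ operations and evaluations, where $b=O_H(1)\cdot2^{O(1/\varepsilon^2)}$.*

**Proof:** We give the algorithm, prove its correctness and then bound its running time.

**Algorithm:** The algorithm is shown in Figure 1.

> **Algorithm Cascade**$(V,k,g_0,\dots,g_J)$
>
> **Step 0:** If $k<1/\varepsilon$, **return** a set of size $k$ maximizing $g_J$.
>
> **Step 1:** Let $S^*$ be the result of $k$ greedy steps for $g_J$.
>
> **Step 2:** Let $Z$ be the result of $z=\lfloor\varepsilon k\rfloor$ greedy steps for $\Phi=g_1+\dots+g_J$.
>
> **Step 3:** For each $j=0,\dots,J-1$, start with any $L\subseteq V$ of size $k-z$. While some $L'\subseteq V$ of the same size has $|L\triangle L'|\le2b^2$ and $g_j(Z\cup L')>g_j(Z\cup L)+\tau$, replace $L$ by $L'$. Put $S_j=Z\cup L$.
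>
> **Step 4:** Among $S^*,S_0,\dots,S_{J-1}$, **return** a set maximizing $g_J$.

Figure 1: Algorithm for CASCADE COVER

**Correctness:** Let $M\ge\mathrm{OPT}$ be the maximum of $\sigma_{\beta_J}$ over sets of $k$ sources. The sources together reach all of $U$, so submodularity gives $M\ge kW/n$. Hence $k\tau\le\varepsilon M/10$, and Step 0 is correct. From now on let $k\ge1/\varepsilon$, so that $z\ge\varepsilon k/2$.

Greedy gains are non-increasing, so every source $y$ has $\Phi(y\mid Z)\le\Phi(Z)/z\le J(M+\tau)/z$. Consequently,
$$\sigma_{\beta_j}(y\mid Z)\le\lambda:=\frac{3JM}{\varepsilon k}\qquad(1\le j\le J).$$
The same bound holds for every $y\in U$, since $y$ is always reached from the source of its timeline.

The numbers $\sigma_{\beta_j}(Z)$ are non-decreasing in $j$ and at most $M$. So some $j<J$ satisfies $\sigma_{\beta_{j+1}}(Z)-\sigma_{\beta_j}(Z)\le\varepsilon M$. Fix this $j$, write $\sigma=\sigma_{\beta_j}$, and let $L$ be the final set of Step 3 for this $j$.

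By submodularity there is a set $O$ of $k-z$ sources with $\sigma_1(O)\ge(1-\varepsilon)\mathrm{OPT}$. Apply Theorem 2 at the levels $\beta_j$ and $\beta_{j+1}$ to $T=L\cup O$. The shared demands have mass at most $2k\gamma\lambda+2\varepsilon M=3\varepsilon M$.

We next merge the parts into balanced groups. The *excess* of a part $P$ is $|P\cap O|-|P\cap L|\in[-b,b]$, and the excesses sum to zero. Every non-empty collection of parts with total excess zero contains a non-empty subcollection of at most $2b$ parts with total excess zero.

This is clear if some part has excess zero, or if there are at most $2b$ parts. Otherwise list the parts, taking one of negative excess exactly when the running sum is positive. The running sums stay in $[-b+1,b]$, so two of the first $2b+1$ of them, counting the empty sum, coincide.

By repeatedly removing such subcollections, we partition $T$ into at most $k$ groups $T_i$. Each has size at most $2b^2$, and $L_i=L\cap T_i$ and $O_i=O\cap T_i$ have equal size. Let
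$$\Delta_i=\sigma\big(Z\cup(L\setminus L_i)\cup O_i\big)-\sigma(Z\cup L).$$
Since Step 3 has stopped, $\Delta_i\le3\tau$. We claim that
$$\sum_i\Delta_i\ge\sigma(Z\cup O)-\sigma(Z\cup L)-3\varepsilon M.\tag{7}$$

Compare the coefficient of a demand in $\sum_i\Delta_i$ with its coefficient in $\sigma(Z\cup O)-\sigma(Z\cup L)$. Let $K$ be its reverse reachable set.

1. If $K$ meets $Z$, both coefficients are zero.
2. If $K$ avoids $Z\cup L$, the first coefficient is the number of sets $O_i$ that $K$ meets. This is at least the second.
3. If $K$ avoids $Z$ and meets $L$, the first coefficient is $0$ or $-1$. It is $-1$ only if $K\cap L\subseteq L_i$ and $K\cap O_i=\emptyset$ for some $i$. In that case either $K$ avoids $O$, and the second coefficient is also $-1$, or the demand is shared.

This proves (7). Therefore $\sigma(S_j)\ge(1-\varepsilon)\mathrm{OPT}-3\varepsilon M-3k\tau$.

Step 4 loses at most $2\tau$, so the output satisfies $\sigma_{\beta_J}(S)\ge(1-\varepsilon)\mathrm{OPT}-3.5\varepsilon M$. This is enough when $M\le2\,\mathrm{OPT}$. If $M>2\,\mathrm{OPT}$, the greedy guarantee for $S^*$ gives
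$$\sigma_{\beta_J}(S)\ge(1-1/e)(M-\tau)-\tau\ge M/2>\mathrm{OPT}.$$

**Time Complexity:** Every replacement in Step 3 gains more than $\tau$, so each of the $J$ searches makes $O(n/\varepsilon)$ replacements. Finding one takes $n^{O(b^2)}$ evaluations. This dominates the other steps. □

**Corollary 1** *Fix $H$ and $\varepsilon>0$. Given an $H$-minor-free digraph with vertex weights and arbitrary arc probabilities $p_e$, one can find $k$ seeds in randomized polynomial time with the following guarantee. Their influence in the independent cascade model is at least $1-\varepsilon$ times the optimum for the probabilities $(1-\varepsilon)p_e$.*

**Proof:** Apply Theorem 3 with accuracy $\varepsilon'=\min\{\varepsilon/8,1/10\}$, single-vertex timelines and rates $-\ln(1-p_e)/(1+\varepsilon')$. At level $1+\varepsilon'$ the probabilities are $p_e$. At level $1$ they are at least $p_e/(1+\varepsilon')\ge(1-\varepsilon)p_e$. □

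## 4 Continuous-Time Influence Maximization

We now turn to the model of [6], which contains the deadline model of [11, 13].

> DISTANCE-BASED INFLUENCE: We are given a digraph $G=(V,E)$ with independent delays and an integer $k$. Each vertex $v$ has a non-increasing, left-continuous utility function $\alpha_v:[0,\infty)\to[0,\infty)$, with $\alpha_v(\infty)=0$. Find $k$ vertices maximizing $\mathrm{Inf}(S)=\mathbb E\sum_v\alpha_v(d(S,v))$.

Let $\mathrm{Inf}_\beta$ be the objective after every cumulative hazard $\Lambda_e$ is replaced by $\beta\Lambda_e$. The next lemma extends Harris' graphical construction [16] for exponential delays to IFR delays. It is used only in the analysis, so the size of the network does not matter.

**Lemma 6** *Suppose all delays are IFR. For every $\kappa>0$ and every finite set of levels, there is a cascade network with sources $V$ and total weight $\sum_v\alpha_v(0)$ whose base graph is a subgraph of the underlying graph of $G$, and which satisfies $|\sigma_\beta(S)-\mathrm{Inf}_\beta(S)|\le\kappa$ for all $S\subseteq V$ and all these levels.*

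**Proof:** Choose a step $h>0$ and a horizon $I\in\mathbb N$. The timeline of $v$ is $(v,0),\dots,(v,I)$, and we identify $v$ with $(v,0)$. Give $(v,i)$ the weight $\alpha_v(ih)-\alpha_v((i+1)h)$ for $i<I$, and give $(v,I)$ the weight $\alpha_v(Ih)$. A timeline first reached at index $i$ then contributes $\alpha_v(ih)$.

For an arc $e=(x,y)$ of $G$, put $a_{-1}=0$ and $a_u=\Lambda_e(uh)$ for $u\ge0$. For all $i,u\ge0$ with $i+u\le I$, add an arc from $(x,i)$ to $(y,i+u)$ of rate
$$\mu_{e,u}=a_{u+1}-2a_u+a_{u-1},$$
or of rate $\infty$ if $a_{u+1}=\infty$. These rates are non-negative, since $\Lambda_e$ is convex and $a_0=0$.

Suppose the timeline of $x$ is first reached at index $i$, and let $i+j\le I$. The arcs from its reached vertices to the vertices $(y,i),\dots,(y,i+j)$ have total rate
$$\sum_{u=0}^j(j-u+1)\,\mu_{e,u}=a_{j+1}.$$
At level $\beta$, all of them are closed with probability $e^{-\beta\Lambda_e((j+1)h)}$. This equals $\Pr[\lfloor\xi_e/h\rfloor>j]$ for a delay $\xi_e$ with cumulative hazard $\beta\Lambda_e$.

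Explore the timelines in order of their first reached index, revealing the arcs that leave a timeline when it is processed. These arcs have not been inspected before. So, up to the horizon, the process has the law of Dijkstra's algorithm with independent lengths $\lfloor\xi_e/h\rfloor$.

Let $d_h$ be the distance for the delays rounded down to multiples of $h$. We have shown that
$$\sigma_\beta(S)=\mathbb E\sum_v\alpha_v(d_h(S,v))\,\mathbf 1[d_h(S,v)\le Ih].$$
Let $h\to0$ and $Ih\to\infty$. Then $d_h\le d$ and $d_h\to d$, with $d_h=\infty$ whenever $d=\infty$. By left-continuity and bounded convergence, $\sigma_\beta(S)\to\mathrm{Inf}_\beta(S)$. There are only finitely many sets and levels to consider. □

**Theorem 4** *Fix $H$ and $\varepsilon>0$. For $H$-minor-free digraphs with independent IFR delays, one can find in randomized polynomial time a set $S$ of at most $k$ vertices with*
$$\mathbb E\sum_v\alpha_v\!\left(\frac{d(S,v)}{1+\varepsilon}\right)\ \ge\ (1-\varepsilon)\max_{|O|\le k}\mathrm{Inf}(O).$$

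**Proof:** Use the parameters of Section 3.3, with $W=\sum_v\alpha_v(0)$ and $\varepsilon\le1/10$. Let $g_j(S)$ be the average of $\sum_v\alpha_v(d(S,v))$ over polynomially many samples of the delays at level $\beta_j$. It is monotone and submodular, and with high probability it is within $\tau/2$ of $\mathrm{Inf}_{\beta_j}(S)$ for every $S$.

The functions $g_j$ are then estimates for the network given by Lemma 6 with $\kappa=\tau/2$. The optimum of $\mathrm{Inf}$ is at least $W/n=10\tau/\varepsilon$. Hence Theorem 3 returns a set with $\mathrm{Inf}_{\beta_J}(S)\ge(1-9\varepsilon)\max_O\mathrm{Inf}(O)$.

For $\beta\ge1$, convexity gives $\Lambda_e(\beta t)\ge\beta\Lambda_e(t)$. So $\xi_e/\beta$ is stochastically at most a delay with cumulative hazard $\beta\Lambda_e$. Since $\beta_J\le1+\varepsilon$, the left side in the theorem is at least $\mathrm{Inf}_{\beta_J}(S)$. Replacing $\varepsilon$ by $\varepsilon/9$ finishes the proof. □

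Say that the utilities *decay polynomially* if there is a constant $c$ such that every $t^c\alpha_v(t)$ is non-decreasing in $t$. The harmonic utility $1/(1+t)$ is an example.

**Corollary 2** *On $H$-minor-free digraphs with independent IFR delays, DISTANCE-BASED INFLUENCE admits the following randomized polynomial time algorithms.*

*(a) A PTAS, if the utilities decay polynomially.*

*(b) An algorithm with additive error $\varepsilon\sum_vw_v$, if $\alpha_v(t)=w_v\alpha(t)$ for a fixed continuous $\alpha$ tending to zero, such as $e^{-t}$.*

*(c) For a deadline $T$, an algorithm whose seeds reach by time $(1+\varepsilon)T$ an expected weight of at least $1-\varepsilon$ times the optimum for time $T$.*

**Proof:** In (a) we have $\alpha_v(t/(1+\varepsilon))\le(1+\varepsilon)^c\alpha_v(t)$. In (b), $\alpha(t/(1+\varepsilon))-\alpha(t)$ tends to zero uniformly in $t$ as $\varepsilon\to0$. For (c), take $\alpha_v(t)=w_v\mathbf 1[t\le T]$. In each case apply Theorem 4 with a sufficiently small accuracy. □

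## 5 Facility Location with Random Travel Times

Let $G$ be a connected undirected graph with vertex weights $w_v\ge0$ and independent IFR edge lengths of positive finite mean. We count the encoding lengths of the weights and the means as part of the input size. Put
$$\bar d(S,v)=\mathbb E\,d(S,v),\qquad\mathrm{cost}(S)=\sum_vw_v\,\bar d(S,v).$$

> STOCHASTIC $k$-MEDIAN: Minimize $\mathrm{cost}(S)$ over $|S|\le k$. The minimum is denoted by $\mathrm{OPT}_k$.
>
> STOCHASTIC UNIFORM FACILITY LOCATION: Given an opening cost $\phi\ge0$, minimize $\phi|S|+\mathrm{cost}(S)$.

Dijkstra's algorithm needs each edge in only one direction. So the law of $d(S,\cdot)$ is unchanged if each edge becomes two opposite arcs with independent lengths, and Theorem 4 applies. To pass from maximization to minimization we cap the distances, for which we need tail bounds.

**Lemma 7** *Let $X$ be an edge length, or a distance $d(S,v)$ with $S\ne\emptyset$, and let $m=\mathbb EX$. For every $R>0$:*

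*(a) $m\Pr[X<R]\le R$;*

*(b) $\mathbb E(X-R)^+\le m\Pr[X\ge R]\le m^2/R$;*

*(c) $\mathbb E\min(X,R)\ge\min(m,R)/2$;*

*(d) $\mathbb EX^2\le2m^2$.*

**Proof:** We can write $\xi_e=\sup\{t:\Lambda_e(t)\le E_e\}$, where the $E_e$ are independent standard exponential variables. This is a concave function of $E_e$. Sums and minima preserve concavity, so $X$ is a concave function of a vector with a log-concave density. By Prékopa's theorem that marginals of log-concave functions are log-concave [26], the function $t\mapsto\Pr[X\ge t]$ is log-concave. It equals $1$ at $t=0$, and therefore
$$\Pr[X\ge s+t]\le\Pr[X\ge s]\,\Pr[X\ge t].$$

This gives $m\le R\sum_{j\ge0}\Pr[X\ge R]^j$, which is (a). Integrating over $s$ with $t=R$, and then using Markov's inequality, gives (b). Part (c) is immediate if $\Pr[X\ge R]\ge1/2$, and follows from (b) otherwise. Integrating the first inequality of (b) over $R$ gives (d). □

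By (d), a median of sample means approximates $\bar d(S,v)$ within any constant relative error. We write $\hat d$ for estimates with $\bar d\le\hat d\le2\bar d$.

The next lemma improves a given solution. As in deterministic schemes such as [7], we use the old solution to set the scale and later reopen a few of its centers.

**Lemma 8** *Fix $H$ and $0<\varepsilon\le1/10$, and let $G$ be $H$-minor-free. Given a set $A$ with $1\le|A|\le2k$ and $C=\mathrm{cost}(A)\ge\mathrm{OPT}_k>0$, one can find in randomized polynomial time a set $S$ with*
$$|S|\le(1+2\varepsilon)k,\qquad\mathrm{cost}(S)\le(1+3\varepsilon)(\mathrm{OPT}_k+\varepsilon C).$$

**Proof:** Call the vertices of positive weight *clients*. We proceed in three stages.

**Anchors:** Put each $a\in A$ into a set $Z$ independently with probability $\rho=\varepsilon/8$. We claim that every client $v$ satisfies
$$\mathbb E_Z\min\Big\{\bar d(Z,v),\ \min_{a\in A}\bar d(a,v)\Big\}\le\frac{24}{\rho}\,\bar d(A,v).\tag{8}$$
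This is clear if $v\in A$. Otherwise put $t=2\bar d(A,v)>0$. Let $x_a$ be the probability that $d(A,v)<t$ and that $a$ is the vertex of $A$ nearest to $v$, with ties broken by a fixed order. Then $\sum_ax_a\ge1/2$. Let $p=\max_ax_a$. By Lemma 7(a), some $a$ has $\bar d(a,v)\le t/p$.

The sum $Y=\sum_{a\in Z}x_a$ has mean at least $\rho/2$ and variance at most $p\,\mathbb EY$. By Chebyshev's inequality, $\Pr[Y<\rho/4]\le8p/\rho$. If $Y\ge\rho/4$, then Lemma 7(a) gives $\bar d(Z,v)\le4t/\rho$. So the left side of (8) is at most $4t/\rho+(8p/\rho)(t/p)=12t/\rho$, as claimed.

Let $r_v$ be the minimum in (8), computed with the estimates $\hat d$. *Anchor* $v$ at $Z$ or at a vertex $a\in A$, whichever attains this minimum. By Markov's inequality and repeated sampling, we may assume that $|Z|\le\varepsilon k$ and $Q:=\sum_vw_vr_v=O(C/\varepsilon)$.

**Caps:** Compute $\hat C\in[C,2C]$ and put $P=Q+\hat C$. Let $\ell_a$ be the weight of the clients anchored at $a$. When $\ell_a>0$, put
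$$\rho_a=\frac{10P}{\varepsilon k\,\ell_a}.$$
The *cap* of a client is $R_v=(r_v+\rho_a)/\varepsilon$ if it is anchored at $a$, and $R_v=r_v/\varepsilon$ if it is anchored at $Z$. Since $|A|\le2k$, we have $W:=\sum_vw_vR_v=O(C/\varepsilon^3)$. Define
$$\mathrm{cap}(S)=\sum_vw_v\,\mathbb E\min\{d(S,v),R_v\}.$$

Apply Theorem 4 with $\alpha_v(t)=w_v(R_v-t)^+$ and an accuracy $\varepsilon'=\Theta(\varepsilon^4)$ such that $\varepsilon'\le\varepsilon$ and $\varepsilon'W\le\varepsilon C$. Here $\mathrm{Inf}=W-\mathrm{cap}$. We obtain a set $S_0$ of at most $k$ vertices with
$$\sum_vw_v\,\mathbb E\min\Big\{\frac{d(S_0,v)}{1+\varepsilon'},R_v\Big\}\le\mathrm{OPT}_k+\varepsilon'W .$$
Consequently,
$$\mathrm{cap}(S_0)\le(1+\varepsilon)(\mathrm{OPT}_k+\varepsilon C)\le2P.\tag{9}$$

**Repair:** Call $a\in A$ *far* if $\ell_a>0$ and $\hat d(S_0,a)>\rho_a$. Let $q$ be the number of far vertices. A client $v$ anchored at a far vertex $a$ has $\bar d(S_0,v)\ge\rho_a/2-r_v$, by the triangle inequality. It also has $R_v\ge\rho_a$. By Lemma 7(c), it contributes at least $w_v(\rho_a/2-r_v)/2$ to $\mathrm{cap}(S_0)$. With (9) this gives
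$$2P\ge\frac12\Big(q\cdot\frac{5P}{\varepsilon k}-Q\Big),$$
and hence $q\le\varepsilon k$.

Let $S$ consist of $S_0$, $Z$ and the far vertices. Then $|S|\le(1+2\varepsilon)k$, and every client has $\bar d(S,v)\le\varepsilon R_v$. By Lemma 7(b), the cap removes at most an $\varepsilon$ fraction of $\bar d(S,v)$. Therefore $(1-\varepsilon)\,\mathrm{cost}(S)\le\mathrm{cap}(S)\le\mathrm{cap}(S_0)$, and (9) gives the result. □

**Theorem 5** *On $H$-minor-free graphs with independent IFR edge lengths, STOCHASTIC UNIFORM FACILITY LOCATION admits a randomized PTAS. For STOCHASTIC $k$-MEDIAN and every fixed $\varepsilon>0$, one can find in randomized polynomial time at most $(1+\varepsilon)k$ centers of cost at most $(1+\varepsilon)\mathrm{OPT}_k$.*

**Proof:** We begin with $k$-median, and assume $\varepsilon\le1/10$. If there are at most $k$ clients, open all of them. Otherwise let $w_{\min}$ be the least positive weight and $m_{\min}$ the least mean edge length. Lemma 7(a) and a union bound give
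$$\mathrm{OPT}_k\ge w_{\min}\,\mathbb E\min_e\xi_e\ge\frac{w_{\min}m_{\min}}{4|E|}.$$
Any single center has cost at most $(\sum_vw_v)(\sum_e\mathbb E\xi_e)$. The logarithm of the ratio of these two bounds is polynomial in the input size.

Start with a single center and apply the procedure of Lemma 8 repeatedly. As long as the cost is at least $\mathrm{OPT}_k$, it obeys
$$C_{i+1}\le(1+3\varepsilon)\mathrm{OPT}_k+1.3\,\varepsilon\,C_i .$$
The fixed point of this recurrence is at most $(1+5\varepsilon)\mathrm{OPT}_k$. So within polynomially many rounds we meet a set of at most $(1+2\varepsilon)k$ centers and cost at most $(1+6\varepsilon)\mathrm{OPT}_k$.

We stop early if a set has cost zero or exceeds the size bound, since by then a good set has been met. Among the sets within the size bound, we return the cheapest, using cost estimates of relative error $\varepsilon$. Rescaling $\varepsilon$ gives the claim.

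For facility location, run this algorithm for $k=1,\dots,n$ and return the solution of least estimated total cost. When $k$ is the size of an optimal solution, both the opening cost and the connection cost are at most $1+\varepsilon$ times those of that solution. □

## 6 Conclusion

We have shown that approximation schemes for influence and location problems on graphs excluding a minor survive independent random delays of increasing failure rate. Several questions remain. Does the discrete independent cascade model admit a PTAS on planar digraphs with no change in the probabilities? Our proof needs a gap between two levels, and it says nothing about cascades that become large within that gap. Is there a PTAS for STOCHASTIC $k$-MEDIAN with exactly $k$ centers?

Our algorithms also rely on being able to open any vertex at the same price. It would be interesting to handle restricted candidate sets and non-uniform costs, and to obtain running times of the form $f(H,\varepsilon)\cdot n^{O(1)}$.
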